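\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\rho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{Scalar conservation laws with Preisach hysteresis:
general fluxes, bounded data and Lipschitz regularity}
\author{Claude}
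\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the conservation law
\[u_t+\HM(u)_t+\dv f(u)=0,\]
where $\HM$ is a Preisach operator. Bagagiolo and Moreti solved the Cauchy
problem in one dimension, for a linear flux, a uniform Preisach density and data
of bounded variation. They impose the hysteresis relation in a relaxed form and
obtain uniqueness from an entropy condition.

We prove well-posedness in every dimension, for every locally Lipschitz flux,
for general Preisach measures and for bounded measurable data. In one dimension,
and in all dimensions for data of bounded variation, the hysteresis relation
holds exactly.

For the equation of Bagagiolo and Moreti, with data in the range where the
operator is not saturated, we show that the solution instantly becomes Lipschitz
continuous, and we find the best constants. For integrable data it is the only
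weak solution with values in that range, so that no entropy condition is needed.
\end{abstract}

\section*{Introduction}
In \cite{BM2} Bagagiolo and Moreti study a particular case of the problem
\begin{equation}\label{eq:CP}
\begin{cases}
u_t+w_t+\dv f(u)=0 & \text{in }\R^d\times(0,+\infty),\\
w(x,t)=[\HM(u(x,\cdot),z_0(x))](t) & t>0,\ \text{a.e. }x\in\R^d,\\
u(x,0)=u_0(x) & \text{in }\R^d.
\end{cases}
\end{equation}
Here $\HM$ is the Preisach operator, which integrates the outputs of Relays with
thresholds $\p_1<\p_2$ against a measure $\mu$, and $z_0(x)$ is the initial
configuration of the Relays at $x$. Their case, which we call the \emph{model
case}, is
\[
d=1,\qquad f(u)=u,\qquad
\mu=\text{Lebesgue measure on }\T=\{-a\le\p_1<\p_2\le a\}.
\]
For integrable $BV$ data, with memory curves made of finitely many segments,
they construct a weak solution by wave-front tracking and show that it is the
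unique entropy solution. In their notion of solution the second line of
\eqref{eq:CP} is replaced by a pointwise constraint and one global energy
inequality.

We improve this result in four respects.
\begin{enumerate}[i)]
\item There is a unique entropy solution for every $d$, every locally Lipschitz
$f$, every finite measure $\mu\ge0$ which vanishes on horizontal and vertical
lines, and all compatible bounded measurable data (Theorem \ref{teo:wp}). For
integrable data it satisfies the energy inequality (Proposition
\ref{prop:energy}). For $BV$ data an explicit scheme converges to it with order
$1/2$. With completed Relays, Theorem \ref{teo:wp} holds for all finite
$\mu\ge0$ (Remark \ref{rmk:atoms}).
\item If $d=1$, or if the data are in $BV$, the hysteresis relation need not be
relaxed: almost every Relay is in the state determined by the input
$u(x,\cdot)$ (Theorem \ref{teo:exact}).
\item In the model case, if $|u_0|\le a$ and the initial memory curves are
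antimonotone, then
\begin{equation}\label{eq:sharp}
|u_t(x,t)|\le\frac{1+4a}{2t},\qquad |u_x(x,t)|\le\frac{(1+4a)^2}{2t},
\end{equation}
however rough the data are, and \eqref{eq:CP} holds with the classical Preisach
operator acting on continuous inputs. Theorem \ref{teo:lip} proves such bounds
for a class of nonlinear fluxes as well. Both constants in \eqref{eq:sharp} and
the condition $|u_0|\le a$ are optimal (Proposition \ref{prop:sharp}).
\item If the data in iii) are integrable, there is exactly one weak solution
with $|u|\le a$. No entropy condition is required (Theorem \ref{teo:weak}).
\end{enumerate}
We do not prove ii) when $d\ge2$ and the data have infinite variation.

The proofs use neither a Riemann solver nor compactness of the set of
configurations. Existence rests on a nonexpansive projection onto the compatible
states. For ii) we compare the solution with stationary solutions whose memory
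depends on $x$. The estimate in iii) resembles that of Oleinik \cite{Ol}, but it
is two-sided: ascending branches of the loops are convex and descending ones are
concave, so waves of both signs spread. For iv) we show that the average of two
distinct weak solutions would lose too much energy.

Besides \cite{BM2}, the closest works are the following. Visintin \cite{V05}
proved well-posedness for $d=1$, $f(u)=u$ and a completed Relay, and pointed out
the extension to Preisach operators. The entropy condition and the energy
inequality used below are due to him. The Play operator is treated in \cite{BM1}
for a linear flux, and by Goatin and Moreti \cite{GM} for $d=1$, a strictly
convex $C^2$ flux and $BV\cap L^1$ data, again with a relaxed hysteresis
relation. Results i) and ii) cover the Play operator. For operators of Play type
there is also a semigroup theory: see \cite[Chapter VIII]{V94}, \cite{Kop} and
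\cite{PS98} for linear transport, and \cite{PS20} for monotone fluxes on an
interval and an upwind scheme.

That convex hysteresis loops prevent shocks was discovered by Krej\v c\'\i\ for
the wave equation \cite{Kre96,Kre08}. Kordulov\'a \cite{Kor} obtained continuous
solutions of a first-order equation with a convex operator, and the Riemann
solutions in \cite{BM2} consist of rarefactions. To our knowledge, the passage
from bounded data to Lipschitz solutions and the uniqueness of weak solutions
are new.

We refer to \cite{V94,Kre96} for hysteresis operators. From the theory of
conservation laws we take the doubling of variables \cite{Kru}, monotone schemes
\cite{CM,EO}, and Kuznetsov's error analysis \cite{Kuz} in the form given in
\cite{BP}.

Section \ref{S1} describes the hysteresis operators and Section \ref{S2} the
notions of solution. Results i) and ii) are proved in Sections \ref{S3} and
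\ref{S4}. Section \ref{S5} contains the Lipschitz estimate, and Section \ref{S6}
two Riemann problems showing that it is sharp. Uniqueness of weak solutions is
the subject of Section \ref{S7}. Appendix \ref{A1} collects two facts on $BV$
functions.

\numberwithin{equation}{section}

\section{Relay and Preisach operators with measurable inputs}\label{S1}

Let $\PP=\{\p=(\p_1,\p_2)\,|\,\p_1<\p_2\}$, and let $\mu$ be a finite
nonnegative Borel measure on $\PP$ such that
\begin{equation}\label{eq:lines}
\mu(\{\p_1=k\})=\mu(\{\p_2=k\})=0\qquad\text{for every }k\in\R.
\end{equation}
A \emph{configuration} is an element of $\M=L^1(\mu;\{-1,1\})$. A pair
$U=(u,z)\in\R\times\M$ is \emph{compatible} if
\begin{equation}\label{eq:comp}
\sgn(u-\p_2)\le z(\p)\le\sgn(u-\p_1)\qquad\text{for $\mu$-a.e. }\p.
\end{equation}
The compatible pairs form a closed subset $\X$ of the separable Banach space
$\R\times L^1(\mu)$. On $\R\times\M$ we set
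\[
D(U,\bar U)=|u-\bar u|+\int_\PP|z-\bar z|\,d\mu,\qquad
m(U)=u+\int_\PP z\,d\mu.
\]
We denote by $\Sm$ the set of configurations having a representative with
$z(\p)\ge z(\p')$ whenever $\p_1\le\p_1'$ and $\p_2\le\p_2'$. It is closed, as
one sees by taking the upper limit of an a.e.\ convergent subsequence. It
contains the virgin state $z_v=-\sgn(\p_1+\p_2)$ and all the configurations
bounded by antimonotone graphs which are used in \cite{BM2}.

The state of a Relay records which threshold was crossed last. This rule makes
sense for measurable inputs.

\begin{defi}\label{def:relay}
Let $v:(0,+\infty)\to\R$ be measurable, $z_0\in\M$, $\p\in\PP$ and $t>0$. Put
\[
t^+=\esssup\{s\in(0,t)\,|\,v(s)>\p_2\},\qquad
t^-=\esssup\{s\in(0,t)\,|\,v(s)<\p_1\},
\]
the essential supremum of a null set being $0$. We define
\[
[h^\p(v,z_0(\p))](t)=
\begin{cases}
+1&\text{if }t^+>t^-,\\
-1&\text{if }t^->t^+,\\
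z_0(\p)&\text{if }t^+=t^-=0,
\end{cases}
\]
and leave it undefined if $t^+=t^->0$. When it is defined for $\mu$-a.e.\ $\p$,
we set $[\HM(v,z_0)](t)=\int_\PP[h^\p(v,z_0(\p))](t)\,d\mu$.
\end{defi}

\begin{rmk}\label{rmk:classical}
The undefined case cannot occur if $v$ has left limits. For continuous $v$ with
$(v(0),z_0)\in\X$, the classical Relay uses the last times at which $v\ge\p_2$
and $v\le\p_1$. The first of these equals $t^+$ at every continuity point of the
monotone map $\p_2\mapsto t^+$, and similarly for the second. By
\eqref{eq:lines}, Definition \ref{def:relay} therefore gives the classical
Preisach operator. For $v\in BV$ it gives, at the continuity points of $v$, the
output obtained by filling the jumps monotonically, as in \cite{BM1,BM2}.
\end{rmk}

\begin{rmk}
Let $\mu$ be the image of $\frac12dc$ on $[-R,R]$ under $c\mapsto(c-r,c+r)$. The
elements of $\Sm$ are then $z=\sgn(w-c)$ with $w=\int z\,d\mu$, and
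$D=|u-\bar u|+|w-\bar w|$. For $|u|\le R-r$, compatibility means $|u-w|\le r$.
This is the Play operator of \cite{BM1,GM}.
\end{rmk}

Moving the input monotonically to a value $v$ changes $z$ into
\begin{equation}\label{eq:zv}
z^v=\min\big\{\max\{z,\sgn(v-\p_2)\},\ \sgn(v-\p_1)\big\}.
\end{equation}
Let $b_z(v)=m(v,z^v)$. By \eqref{eq:lines}, $b_z(v)-v$ is continuous, and it is
nondecreasing. Hence $b_z$ is a homeomorphism of $\R$, and we can define
$\Pi:\R\times\M\to\X$ by
\[
\Pi(u,z)=(v,z^v),\qquad\text{where }b_z(v)=m(u,z).
\]
The first part of the next lemma is a discrete form of Hilpert's inequality
\cite{Hil}.

\begin{lem}\label{lem:Pi}
The map $\Pi$ is the identity on $\X$, and $D(\Pi U_1,\Pi U_2)\le D(U_1,U_2)$.
If $(u,z)\in\X$ and $\Pi(u^*,z)=(v,z^v)$, then $v$ lies between $u$ and $u^*$.
If $z\in\Sm$, then $z^v\in\Sm$.
\end{lem}
\begin{proof}
If $(u,z)\in\X$ then $z^u=z$, so $\Pi(u,z)=(u,z)$. Let
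$\Pi U_i=(v_i,z_i')$, with $v_1\ge v_2$, say. Formula \eqref{eq:zv} is
nondecreasing in $v$, and nondecreasing and $1$-Lipschitz in $z$. Thus
$(z_2'-z_1')^+\le(z_2-z_1)^+$. Since $\Pi$ preserves $m$,
\[
\begin{split}
D(\Pi U_1,\Pi U_2)&=m(U_1)-m(U_2)+2\int(z_2'-z_1')^+d\mu\\
&\le u_1-u_2+\int|z_1-z_2|\,d\mu\le D(U_1,U_2).
\end{split}
\]
The second claim follows from $b_z(v)-b_z(u)=u^*-u$, because $b_z$ has slope at
least $1$. The third follows from \eqref{eq:zv}.
\end{proof}

\section{Entropy and weak formulations of the Cauchy problem}\label{S2}

Let $f:\R\to\R^d$ be locally Lipschitz, and put
$q(u,k)=f(u\vee k)-f(u\wedge k)$. An \emph{initial datum} is a measurable map
$U_0=(u_0,z_0):\R^d\to\X$ with $|u_0|\le M$ for some $M$. We write
$w=\int z\,d\mu$, $w_0=\int z_0\,d\mu$, and
\[
\Var(U_0)=\sup_{y\ne0}\frac1{|y|}\int_{\R^d}D(U_0(x+y),U_0(x))\,dx.
\]
``Almost every $\p$'' always refers to $\mu$.

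\begin{defi}\label{def:entropy}
An \emph{entropy solution} is a bounded map
$U=(u,z)\in C^0([0,+\infty);L^1_{loc}(\R^d;\X))$ with $U(\cdot,0)=U_0$ such
that, for every $\hat U=(k,\hat z)\in\X$,
\begin{equation}\label{eq:entropy}
\partial_tD(U,\hat U)+\dv q(u,k)\le0
\qquad\text{in }\mathcal D'(\R^d\times(0,+\infty)).
\end{equation}
\end{defi}

For $k>\|u\|_\infty$ and $\hat z=\sgn(k-\p_1)$ we have
$D(U,\hat U)=m(\hat U)-m(U)$. For $k<-\|u\|_\infty$ and $\hat z=\sgn(k-\p_2)$
the sign is reversed. Therefore \eqref{eq:entropy} implies
\begin{equation}\label{eq:pde}
\partial_t(u+w)+\dv f(u)=0.
\end{equation}

If $t\mapsto z(t)\in\{-1,1\}$ is a right-continuous step function with $N^+$
upward and $N^-$ downward jumps in $(0,t]$, we set
\begin{equation}\label{eq:Psi}
\Psi_\p(z;t)=2\p_2N^+-2\p_1N^-
=\frac{\p_2-\p_1}2\Var_{[0,t]}(z)+\frac{\p_1+\p_2}2\,(z(t)-z(0)).
\end{equation}
We call $U_0$ \emph{integrable} if $D(U_0,(0,z_*))\in L^1(\R^d)$ for a fixed
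state $(0,z_*)\in\X$. In the model case we take $z_*=z_v$.

\begin{defi}\label{def:weak}
Let $U_0$ be integrable. A bounded measurable map
$U=(u,z):\R^d\times(0,T)\to\X$ is a \emph{weak solution} if:
\begin{enumerate}[i)]
\item $u,w\in C^0([0,T);L^1_{loc}(\R^d))$, and \eqref{eq:pde} holds in the sense
of distributions with initial value $u_0+w_0$;
\item for a.e.\ $(x,\p)$, the function $z(x,\cdot\,;\p)$ has a right-continuous
representative which starts from $z_0(x;\p)$ and has finitely many jumps on
compact subsets of $[0,T)$;
\item for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:energy}
\frac12\int_{\R^d}(u(x,t)^2-u_0(x)^2)\,dx
+\int_{\R^d}\int_\PP\Psi_\p(z(x,\cdot\,;\p);t)\,d\mu\,dx\le0.
\end{equation}
\end{enumerate}
\end{defi}

\begin{rmk}
For bounded solutions in the model case this is \cite[Definition 3.1]{BM2}, with
two differences. We make the initial condition for $z$ explicit, and we do not
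require $z(x,t)$ to be reachable from the virgin state. For the latter property
see Remark \ref{rmk:reach}.
\end{rmk}

\section{The Cauchy problem with bounded data}\label{S3}

Let $L>0$ be a Lipschitz constant of $f$ on $[-M,M]$. Redefining $f$ to be
constant on each side of this interval does not affect \eqref{eq:entropy} when
$|u|\le M$. We may thus assume that $f$ is $L$-Lipschitz on $\R$.

Let $e$ range over the vectors $\pm e_1,\dots,\pm e_d$, and put
$f_e(u)=\int_0^u(e\cdot f'(\xi))^+d\xi$. These functions are nondecreasing, and
\[
\sum_ef_e'\le dL,\qquad \sum_e|f_e(u)-f_e(k)|\,e=q(u,k).
\]
Fix $0<\lambda\le1/(dL)$. Given a mesh size $\ell>0$, set $\tau=\lambda\ell$,
$U^0=U_0$ and
\begin{equation}\label{eq:scheme}
\begin{split}
u^{n,*}(x)&=u^n(x)+\lambda\sum_e\big[f_e(u^n(x-\ell e))-f_e(u^n(x))\big],\\
U^{n+1}(x)&=\Pi\big(u^{n,*}(x),z^n(x)\big).
\end{split}
\end{equation}
This is an Engquist--Osher step followed by the projection $\Pi$. We put
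$U_\ell(x,t)=U^n(x)$ for $n\tau\le t<(n+1)\tau$. In this section $C$ denotes
constants depending only on $d,L,\lambda$.

Let $A(U,\bar U)=(q(u,\bar u),D(U,\bar U))\in\R^{d+1}$. We say that $U$
\emph{has entropy error $g$} if
\begin{equation}\label{eq:error}
\iint A(U,\hat U)\cdot\nabla_{x,t}\phi\,dx\,dt
\ge-\iint g\,|\nabla_{x,t}\phi|\,dx\,dt
\end{equation}
for all $\hat U\in\X$ and all Lipschitz $\phi\ge0$ with compact support in
$\{t>0\}$.

\begin{lem}\label{lem:scheme}
Let $V=\Var(U_0)<+\infty$. Then:
\begin{enumerate}[i)]
\item $|u^n|\le M$, and $z^n$ takes values in $\Sm$ if $z_0$ does;
\item $\Var(U^n)\le V$ and $\int D(U^{n+1},U^n)\,dx\le CV\tau$;
\item $U_\ell$ has an entropy error $g_\ell\ge0$ with
$\int g_\ell(x,t)\,dx\le CV\ell$ for all $t$.
\end{enumerate}
\end{lem}
\begin{proof}
By the choice of $\lambda$, $u^{n,*}(x)$ is a nondecreasing function of $u^n(x)$
and of each $u^n(x-\ell e)$, and constants are preserved. So i) follows from
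Lemma \ref{lem:Pi}.

Let $\bar U^n$ be a second solution of \eqref{eq:scheme} and
$q_e^n=|f_e(u^n)-f_e(\bar u^n)|$. The same monotonicity and Lemma \ref{lem:Pi}
give
\begin{equation}\label{eq:dkato}
D(U^{n+1},\bar U^{n+1})(x)\le D(U^n,\bar U^n)(x)
+\lambda\sum_e\big[q^n_e(x-\ell e)-q^n_e(x)\big].
\end{equation}
Taking $\bar U^n=U^n(\cdot+y)$ and integrating, we get $\Var(U^n)\le V$. Since
$U^n=\Pi U^n$, we also have $D(U^{n+1},U^n)\le|u^{n,*}-u^n|$. This proves ii).

Now take $\bar U^n\equiv\hat U=(k,\hat z)$, and define
\[
\tilde D=\frac1\tau\int_0^\tau D(U_\ell(x,t+s),\hat U)\,ds,\qquad
\tilde q=\sum_ee\int_0^1|f_e(u_\ell(x-\theta\ell e,t))-f_e(k)|\,d\theta.
\]
Then \eqref{eq:dkato} says exactly that $\partial_t\tilde D+\dv\tilde q\le0$.
Moreover $|(\tilde q,\tilde D)-A(U_\ell,\hat U)|$ is at most
\[
g_\ell=D(U_\ell(x,t+\tau),U_\ell(x,t))
+L\sum_e\int_0^1|u_\ell(x-\theta\ell e,t)-u_\ell(x,t)|\,d\theta.
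\]
This function does not depend on $\hat U$, and ii) bounds its integral.
\end{proof}

Write $X=(x,t)$, and let $\omega_\eps$ be a standard mollifier on $\R^{d+1}$
supported in the ball of radius $\eps$.

\begin{lem}\label{lem:double}
Let $U,\bar U$ be bounded, $\X$-valued, with entropy errors $g,\bar g\ge0$. For
every Lipschitz $\phi\ge0$ with compact support in $\{t>\eps\}$,
\begin{multline*}
\iint A(U(X),\bar U(Y))\cdot\nabla\phi(X)\,\omega_\eps(X-Y)\,dX\,dY\\
\ge-\int g|\nabla\phi|\,dX
-\iint(g(X)+\bar g(Y))\,\phi(X)\,|\nabla\omega_\eps(X-Y)|\,dX\,dY.
\end{multline*}
\end{lem}
\begin{proof}
Let $\Phi=\phi(X)\omega_\eps(X-Y)$. Apply \eqref{eq:error} to $U$ with
$\hat U=\bar U(Y)$ and test function $\Phi(\cdot,Y)$, and to $\bar U$ with
$\hat U=U(X)$ and test function $\Phi(X,\cdot)$. Integrate in the remaining
variable and add. The claim follows because $A$ is symmetric and
$\nabla_X\Phi+\nabla_Y\Phi=\omega_\eps\nabla\phi$.
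\end{proof}

\begin{prop}\label{prop:kato}
Let $U,\bar U$ be entropy solutions with $|u|,|\bar u|\le M$. Then, for
$0\le s<t$ and $R>0$,
\begin{gather}
D(U,\bar U)(\cdot,t)-D(U,\bar U)(\cdot,s)+\dv\int_s^tq(u,\bar u)\,dt'\le0
\quad\text{in }\mathcal D'(\R^d),\label{eq:kato}\\
\int_{|x|<R}D(U,\bar U)(x,t)\,dx\le\int_{|x|<R+Lt}D(U_0,\bar U_0)\,dx.
\label{eq:contr}
\end{gather}
\end{prop}
\begin{proof}
Use Lemma \ref{lem:double} with $g=\bar g=0$ and let $\eps\to0$. The map $A$ is
Lipschitz and translations are continuous in $L^1_{loc}$, so
$\partial_tD(U,\bar U)+\dv q(u,\bar u)\le0$. Continuity in time gives
\eqref{eq:kato}. Next let $\chi\ge0$ be Lipschitz, nonincreasing and zero near
$+\infty$. Since $|q|\le LD$, the function
$t\mapsto\int\chi(|x|+Lt)D(U,\bar U)\,dx$ is nonincreasing. Letting $\chi$ tend
to the indicator of a half-line gives \eqref{eq:contr}.
\end{proof}

\begin{teo}\label{teo:wp}
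Let $d\ge1$, let $f$ be locally Lipschitz and let $\mu$ satisfy
\eqref{eq:lines}. Every initial datum $U_0$ with $|u_0|\le M$ has a unique
entropy solution $U$. It satisfies $|u|\le M$ and \eqref{eq:contr}, and $z$
takes values in $\Sm$ if $z_0$ does. If $V=\Var(U_0)<+\infty$, then for all
$s,t\ge0$ we have $\Var(U(\cdot,t))\le V$,
$\int D(U(x,t),U(x,s))\,dx\le CV|t-s|$, and
\begin{equation}\label{eq:rate}
\int_{\R^d}D(U_\ell(x,t),U(x,t))\,dx\le CV\sqrt{\ell t}.
\end{equation}
\end{teo}
\begin{proof}
Uniqueness follows from \eqref{eq:contr}, with $M$ large enough to bound both
solutions.

Suppose that $V<+\infty$. For $\ell'\le\ell$ let
$E(t)=\int D(U_\ell,U_{\ell'})(x,t)\,dx$. We claim that
$E(t)\le CV\sqrt{\ell t}$. Lemma \ref{lem:scheme} gives $E(t)\le CVt$, so we may
assume $t\ge\ell$. Put $\eps=\sqrt{\ell t}/3$ and, for $s>\eps$,
\[
E_\eps(s)=\iint D(U_\ell(x,s),U_{\ell'}(Y))\,\omega_\eps((x,s)-Y)\,dY\,dx.
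\]
By Lemma \ref{lem:scheme} ii),
\begin{equation}\label{eq:Eeps}
|E_\eps(s)-E(s')|\le CV(|s-s'|+\eps+\ell).
\end{equation}
Let $\psi$ be continuous, equal to $1$ on $[3\eps,t]$, zero outside
$[2\eps,t+\eps]$, and affine on the two remaining intervals. Apply Lemma
\ref{lem:double} with $\phi(x,s)=\alpha(x/R)\psi(s)$, where $\alpha$ is a
cut-off equal to $1$ near the origin. As $R\to+\infty$ the flux term vanishes,
because $|q|\le LD$. We obtain
\[
\int E_\eps\psi'\,ds\ge-CV\ell\,(1+t/\eps).
\]
By \eqref{eq:Eeps} and $E(0)=0$, the left side is at most
$-E(t)+CV(\eps+\ell)$. This proves the claim.

Since $\X$ is closed, $U_\ell$ converges to an $\X$-valued map $U$ satisfying
\eqref{eq:rate}. All the statements of Lemma \ref{lem:scheme} pass to the limit.
Hence $U$ is an entropy solution with the stated properties.

A general datum is the $L^1_{loc}$ limit of data of finite variation with values
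in its range (Lemma \ref{lem:A1}). By \eqref{eq:contr} their solutions converge
in $C^0([0,T];L^1_{loc})$ for every $T$, and the limit is the required solution.
\end{proof}

\begin{rmk}\label{rmk:atoms}
Assumption \eqref{eq:lines} can be dropped from Theorem \ref{teo:wp} if the
Relays are completed, that is, if $z$ may take values in $[-1,1]$. For
$\theta\in[-1,1]$ define $z^{v,\theta}$ by \eqref{eq:zv} with $\sgn0=\theta$.
This is nondecreasing in $(v,\theta)$ for the lexicographic order. The map
$(v,\theta)\mapsto m(v,z^{v,\theta})$ is onto $\R$, since $\theta$ fills the
jumps. Conservation of $m$ therefore determines a unique pair
$\Pi(u,z)=(v,z^{v,\theta})$. Let $\X$ be the range of $\Pi$. Lemma \ref{lem:Pi}
holds with the same proof, ordering the pairs $(v_i,\theta_i)$, and $\X$ is
closed because it is the fixed point set of $\Pi$. This section uses no other
property of the hysteresis. In the rest of the paper we keep \eqref{eq:lines}.
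\end{rmk}

\section{The hysteresis relation}\label{S4}

Let $U$ be the entropy solution. Fix $0\le s<t$ and $k\in\R$, and put
$\zeta=z(\cdot,t)-z(\cdot,s)$. The map $\bar U(x)=(k,z(x,s)^k)$ does not depend
on time and has constant first component, so it is an entropy solution. With this
choice \eqref{eq:kato} reads
\begin{multline}\label{eq:two}
|u(t)-k|-|u(s)-k|
+\int_\PP\big[\sgn(\p_2-k)\,\zeta^+-\sgn(\p_1-k)\,\zeta^-\big]d\mu\\
+\dv\int_s^tq(u,k)\,dt'\le0.
\end{multline}
Indeed, where $\zeta>0$ we have $z(s)=-1$ and $z(s)^k=\sgn(k-\p_2)$, and where
$\zeta<0$ we have $z(s)=1$ and $z(s)^k=\sgn(k-\p_1)$. Averaging \eqref{eq:two}
with the time integral of \eqref{eq:pde}, we get
\begin{equation}\label{eq:one}
(u(t)-k)^+-(u(s)-k)^++\int_{\{\p_2>k\}}\zeta^+d\mu
-\int_{\{\p_1>k\}}\zeta^-d\mu+\dv F_k\le0,
\end{equation}
where $F_k=\int_s^t(f(u\vee k)-f(k))\,dt'$.

The substitutions $u\to-u$, $z(\p_1,\p_2)\to-z(-\p_2,-\p_1)$,
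$f(u)\to-f(-u)$, with the corresponding reflection of $\mu$, preserve Definition
\ref{def:entropy} and exchange upward and downward switches. We use this
symmetry freely.

\begin{prop}\label{prop:energy}
Every entropy solution satisfies ii) of Definition \ref{def:weak}. For each
fixed $t$ and a.e.\ $(x,\p)$, the representative of $z$ equals $z(x,t;\p)$ at
time $t$ and does not jump there. If $U_0$ is integrable, the entropy solution
is a weak solution.
\end{prop}
\begin{proof}
Take $k=M$ in \eqref{eq:one}. We have $F_M=0$, and $\zeta=0$ on $\{\p_1>M\}$ by
\eqref{eq:comp}. Hence $\zeta^+=0$ on $\{\p_2>M\}$. Also $\zeta=0$ on
$\{\p_2<-M\}$. Thus $\zeta^+=0$ unless $|\p_2|\le M$, and symmetrically
$\zeta^-=0$ unless $|\p_1|\le M$. Integrating \eqref{eq:two} against
$\frac12dk$ over $[-M,M]$ now gives, for $0\le\alpha\in C_c^1(\R^d)$,
\begin{equation}\label{eq:local}
\int\alpha\Big[\frac{u(t)^2-u(s)^2}2
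+\int_\PP(\p_2\zeta^+-\p_1\zeta^-)\,d\mu\Big]dx
\le\int_s^t\!\!\int Q(u)\cdot\nabla\alpha\,dx\,dt',
\end{equation}
where $Q(u)=\int_0^u\xi f'(\xi)\,d\xi$.

Sum \eqref{eq:local} over the partition $\{t_j\}$ of $[0,t]$ formed by $t$ and
the multiples of $2^{-n}$. The integrand in $d\mu$ becomes
\[
\Sigma_n=\frac{\p_2-\p_1}2\sum_j|z(t_j)-z(t_{j-1})|
+\frac{\p_1+\p_2}2\,(z(t)-z_0).
\]
It increases under refinement. Comparison with the trivial partition gives
$\Sigma_n\ge-M|z(t)-z_0|$. By monotone convergence, $\lim_n\Sigma_n$ is finite
a.e. So, for a.e.\ $(x,\p)$, the restriction of $z(x,\cdot\,;\p)$ to the dyadic
rationals has locally finite variation. Its right limit is a right-continuous
step function. Since $U$ is continuous in $L^1_{loc}$, at each fixed time the
one-sided limits agree a.e.\ with $z$. This proves the first two claims, and
shows that $\Sigma_n\to\Psi_\p(z;t)$ a.e.

If $U_0$ is integrable, \eqref{eq:contr} with $\bar U\equiv(0,z_*)$ shows that
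$u(t)$ and $z(t)-z_0$ are bounded in $L^1$. Let $n\to+\infty$ in the summed
inequality, replace $\alpha$ by a cut-off $\alpha(x/R)$, and let $R\to+\infty$.
Fatou's lemma gives \eqref{eq:energy}.
\end{proof}

\begin{teo}\label{teo:exact}
Suppose that $d=1$ or that $\Var(U_0)<+\infty$. Then, for every $t>0$ and a.e.\
$(x,\p)$, the Relay output with input $u(x,\cdot)$ is defined at time $t$, and
\[
z(x,t;\p)=[h^\p(u(x,\cdot),z_0(x;\p))](t).
\]
In particular $w(x,t)=[\HM(u(x,\cdot),z_0(x))](t)$ for a.e.\ $x$.
\end{teo}
\begin{proof}
Fix $0\le s<t$ and let $K(x)=\esssup_{(s,t)}u(x,\cdot)$. We first show that, for
a.e.\ $(x,\p)$,
\begin{equation}\label{eq:switch}
z(x,t;\p)>z(x,s;\p)\quad\Longrightarrow\quad K(x)>\p_2.
\end{equation}
The field $F_k$ belongs to $BV_{loc}$. If $\Var(U_0)<+\infty$ this follows from
Theorem \ref{teo:wp}. If $d=1$ it follows from \eqref{eq:one}, which bounds
$F_k'$ from above by a bounded function. On $\{K\le k\}$ we have $F_k=0$. By
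Lemma \ref{lem:A2}, the absolutely continuous part of $\dv F_k$ vanishes a.e.\
on this set. By continuity in time we also have $u(x,s)\le k$ a.e.\ on this set,
and then \eqref{eq:comp} gives $\zeta^-=0$ for $\p_1>k$. Taking absolutely
continuous parts in \eqref{eq:one}, we find
\[
\int_{\{\p_2>k\}}\zeta^+d\mu=0\qquad\text{a.e. on }\{K\le k\}.
\]
Using all rational $k$, we get $\zeta^+=0$ for a.e.\ $(x,\p)$ with $\p_2>K(x)$.
By \eqref{eq:lines} this proves \eqref{eq:switch}.

Now fix $t>0$. For a.e.\ $(x,\p)$ the following hold: $z(x,\cdot\,;\p)$ is a
step function which starts from $z_0(x;\p)$ and does not jump at $t$;
\eqref{eq:comp} holds at a.e.\ time; and \eqref{eq:switch} holds for all pairs
of rational times. By symmetry, assume $z(x,t;\p)=1$.

If there is no jump in $(0,t)$, then $u(x,\cdot)\ge\p_1$ a.e.\ there. Thus
$t^-=0$ and $z_0(x;\p)=1$, and the Relay output is $1$. Otherwise let $\sigma<t$
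be the last jump. Then $t^-\le\sigma$ by \eqref{eq:comp}. Choose rationals
$0<s_1<\sigma<s_2<t$ such that $\sigma$ is the only jump in $[s_1,s_2]$. By
\eqref{eq:switch}, $u(x,\cdot)>\p_2$ on a subset of $(s_1,s_2)$ of positive
measure. On $(s_1,\sigma)$ we have $z=-1$, hence $u\le\p_2$ a.e. Therefore
$t^+>\sigma\ge t^-$, and the output is again $1$.
\end{proof}

\begin{rmk}\label{rmk:reach}
If $\Var(U_0)<+\infty$, then $u(x,\cdot)\in BV(0,T)$ for a.e.\ $x$. By Theorem
\ref{teo:exact} and Remark \ref{rmk:classical}, $z(x,t)$ is then produced from
$z_0(x)$ by a continuous input. So it is reachable from the virgin state
whenever $z_0(x)$ is, and we recover the existence theorem of \cite{BM2} as a
special case.
\end{rmk}

\section{Lipschitz regularity}\label{S5}

In this section $d=1$ and $f$ is strictly increasing on $I=[-M,M]$.

\begin{defi}\label{def:convex}
Let $\kappa,G>0$. The loops are \emph{$(\kappa,G)$-convex} if, for every
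$(u,z)\in\X$ with $u\in I$ and $z\in\Sm$, the function $B=b_z\circ f^{-1}$ on
$f(I)$ has the following properties: it is $G$-Lipschitz,
$B(y)-\kappa y^2/2$ is convex for $y\ge f(u)$, and $B(y)+\kappa y^2/2$ is
concave for $y\le f(u)$.
\end{defi}

Since $b_z$ has slope at least $1$, the slopes of $B$ then lie in $[1/L,G]$, and
$f^{-1}$ is $G$-Lipschitz.

\begin{lem}\label{lem:convex}
Let $\mu$ be the Lebesgue measure on $\T$, let $M=a$, and let $f\in C^2$ satisfy
$(1+4a)|f''|<2f'$ on $I$. Then the loops are $(\kappa,G)$-convex with
\[
\kappa=\min_I\frac{2f'-(1+4a)|f''|}{(f')^3},\qquad G=\frac{1+4a}{\min_If'}.
\]
In the model case $\kappa=2$ and $G=1+4a$.
\end{lem}
\begin{proof}
For $u<v<a$ let $\xi(v)$ be the length of
$\{\p_1\in(-a,u)\,|\,z(\p_1,v)=-1\}$. It lies in $[0,u+a]$, and it is
nondecreasing because $z\in\Sm$. Since $z=-1$ for $\p_1>u$, we have
\[
b_z'(v)=1+2(v-u)+2\xi(v)\qquad\text{for a.e. }v\in(u,a).
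\]
Hence $1\le b_z'\le1+4a$ and, as a distribution, $b_z''\ge2$ on $(u,a)$. Now
$B'(f(v))=b_z'(v)/f'(v)\le G$, and
\[
\Big(\frac{b_z'}{f'}\Big)'\ge\frac{2f'-(1+4a)|f''|}{(f')^2}\ge\kappa f'.
\]
So $B'(y)-\kappa y$ is nondecreasing for $y>f(u)$. The case $v<u$ is symmetric.
\end{proof}

The entropy solution does not depend on $\lambda$, so we may choose $\lambda$ as
small as we wish. Put $\eps_0=1/(2\kappa L)$, and take $\lambda\le1/(2L)$ with
$2L^2M\lambda\le\eps_0$.

\begin{lem}\label{lem:oleinik}
Let the loops be $(\kappa,G)$-convex and let $z_0$ take values in $\Sm$. Then
$y^n=f(u^n)$ satisfies, for all $x$ and $n\ge1$,
\[
|y^{n+1}(x)-y^n(x)|\le\frac G{\kappa n},\qquad
\lambda\,|y^n(x)-y^n(x-\ell)|\le\frac{G^2}{\kappa n}.
\]
\end{lem}
\begin{proof}
Let $\delta^n=y^{n+1}-y^n$ and $Y^n=m(U^{n+1})-m(U^n)$. Since $f$ is increasing,
\eqref{eq:scheme} gives $Y^n(x)=\lambda(y^n(x-\ell)-y^n(x))$, and so
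\begin{equation}\label{eq:Y}
Y^{n+1}(x)=Y^n(x)-\lambda\delta^n(x)+\lambda\delta^n(x-\ell).
\end{equation}
Also $Y^n=B(y^{n+1})-B(y^n)$, where $B$ is associated with the state $U^n(x)$.
Thus $Y^n$ and $\delta^n$ have the same sign, and
\begin{equation}\label{eq:Yd}
|\delta^n|/L\le|Y^n|\le G|\delta^n|.
\end{equation}
It is therefore enough to prove that $|\delta^n|\le\eps_n$ everywhere, where
$1/\eps_n=1/\eps_0+n\kappa/G$. For $n=0$ we have
$|\delta^0|\le L|Y^0|\le2L^2M\lambda\le\eps_0$.

Assume the bound for $n$. Fix $x$ and write $\eps=\eps_n$, $\delta=\delta^n(x)$,
$\delta'=\delta^{n+1}(x)$. By symmetry we may suppose $\delta'>0$. We must show
that $1/\delta'\ge1/\eps+\kappa/G$.

\textbf{Case $\delta\le0$.} By \eqref{eq:Yd}, $Y^n-\lambda\delta\le0$. Then
\eqref{eq:Y} gives $\delta'\le LY^{n+1}\le L\lambda\eps\le\eps/2$. This
suffices, because $1/\eps\ge2\kappa L\ge\kappa/G$.

\textbf{Case $\delta>0$.} For $v\ge u^n$ we have
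$(z^n)^v=\max\{z^n,\sgn(v-\p_2)\}$. Hence the two steps follow the same
ascending branch, and $Y^{n+1}=B(y^{n+2})-B(y^{n+1})$. Let $\beta\in[1/L,G]$ be
the left derivative of $B$ at $y^{n+1}$. By convexity,
\[
Y^{n+1}\ge\beta\delta'+\frac\kappa2(\delta')^2,\qquad
Y^n\le\beta\delta-\frac\kappa2\delta^2.
\]
The function $s\mapsto(\beta-\lambda)s-\kappa s^2/2$ is nondecreasing on
$[0,\eps]$, since $\beta-\lambda\ge1/(2L)\ge\kappa\eps$. So \eqref{eq:Y} yields
\[
\beta\delta'+\frac\kappa2(\delta')^2
\le(\beta-\lambda)\delta-\frac\kappa2\delta^2+\lambda\eps
\le\beta\eps-\frac\kappa2\eps^2.
\]
It follows that $\beta(\eps-\delta')\ge\kappa\eps\delta'$, that is,
$1/\delta'-1/\eps\ge\kappa/\beta\ge\kappa/G$.
\end{proof}

\begin{teo}\label{teo:lip}
Let the loops be $(\kappa,G)$-convex. Let $U_0$ be any initial datum with
$|u_0|\le M$ and with $z_0$ taking values in $\Sm$. Then $u$ is locally
Lipschitz in $\R\times(0,+\infty)$, and almost everywhere
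\begin{equation}\label{eq:lip}
|\partial_tf(u)|\le\frac G{\kappa t},\qquad
|\partial_xf(u)|\le\frac{G^2}{\kappa t}.
\end{equation}
For a.e.\ $x$, the function $u(x,\cdot)$ is continuous on $[0,+\infty)$ with
initial value $u_0(x)$, and $w(x,\cdot)$ is its classical Preisach output. The
derivative $w_t$ is locally bounded for $t>0$, and the equation in \eqref{eq:CP}
holds almost everywhere.

In particular, \eqref{eq:sharp} holds in the model case with $M=a$.
\end{teo}
\begin{proof}
Suppose first that $\Var(U_0)<+\infty$. By Lemma \ref{lem:oleinik}, for $t>\tau$
the difference quotients of $f(u_\ell)$, with step $\tau$ in time and $\ell$ in
space, are bounded by $G/(\kappa(t-\tau))$ and $G^2/(\kappa(t-\tau))$. By
\eqref{eq:rate} they converge as distributions to the derivatives of $f(u)$.
This gives \eqref{eq:lip}. The bounds extend to general data by Lemma
\ref{lem:A1} and \eqref{eq:contr}. Since $f^{-1}$ is Lipschitz, $u$ is locally
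Lipschitz, and \eqref{eq:pde} gives the claims on $w_t$ and on the equation.

Let $x_0$ be a Lebesgue point of $U_0$. Comparing $U$ with the constant solution
$U_0(x_0)$ in \eqref{eq:contr}, we get
\[
\int_{|x-x_0|<t}|u(x,t)-u_0(x_0)|\,dx=o(t)\qquad\text{as }t\to0.
\]
So the functions $\xi\mapsto u(x_0+t\xi,t)$ converge to $u_0(x_0)$ in
$L^1(-1,1)$. They are equi-Lipschitz by \eqref{eq:lip}, hence they converge
uniformly, and $u(x_0,t)\to u_0(x_0)$. By Theorem \ref{teo:exact} and Remark
\ref{rmk:classical}, the classical Preisach output of $u(x,\cdot)$ is a
representative of $w$.
\end{proof}

\begin{rmk}
Lemma \ref{lem:convex} applies to $f(u)=cu+u^2/2$ when $c>\frac12+3a$. For this
Burgers flux, the hysteresis removes all shocks from solutions with data as in
the theorem.
\end{rmk}

\section{Two Riemann problems}\label{S6}

We return to the model case. Put $Z(v)=\sgn(v-\p_2)$, so that $Z(v)\in\Sm$ and
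$(v,Z(v))\in\X$. For $v\ge-a$,
\[
W(v):=\int_\T Z(v)\,d\p=(\min\{v,a\}+a)^2-2a^2.
\]

\begin{prop}\label{prop:sharp}
Neither constant in \eqref{eq:sharp} can be decreased. For every $M>a$ there is
a datum with $|u_0|\le M$, and with $z_0$ taking values in $\Sm$, for which
$u(\cdot,t)$ is discontinuous for all $t>0$.
\end{prop}
\begin{proof}
Let $u$ be nondecreasing in $t$, and let $z=Z(u)$. If $(k,\hat z)\in\X$, then
$\hat z\ge Z(k)$. Since $|z-\hat z|=1-z\hat z$ and $z$ is nondecreasing in $t$,
\[
\partial_t\int_\T|z-\hat z|\,d\p\le\partial_t\int_\T|z-Z(k)|\,d\p
=\partial_t|W(u)-W(k)|.
\]
With $b(v)=v+W(v)$, condition \eqref{eq:entropy} therefore follows from
\begin{equation}\label{eq:kru}
\partial_t|b(u)-b(k)|+\partial_x|u-k|\le0.
\end{equation}
We take $u_0=u_l$ for $x<0$, $u_0=u_r$ for $x>0$, and $z_0=Z(u_0)$.

\textbf{Case $u_l=a$, $u_r=-a$.} Consider the rarefaction wave of
\cite[Section 4]{BM2},
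\[
u(x,t)=\frac12\Big(\frac tx-1\Big)-a\qquad\text{for }\frac t{1+4a}<x<t,
\]
with $u=a$ on its left and $u=-a$ on its right. It is locally Lipschitz for
$t>0$ and solves $b(u)_t+u_x=0$, so \eqref{eq:kru} holds with equality. Inside
the wave $u_t=1/(2x)$ and $u_x=-t/(2x^2)$. Their moduli tend to the bounds in
\eqref{eq:sharp} as $x\to t/(1+4a)$.

\textbf{Case $u_l=M>a$, $|u_r|<a$.} A single jump travelling with speed
$(u_l-u_r)/(b(u_l)-b(u_r))>0$ satisfies \eqref{eq:kru} if the graph of $W$ lies
above its chord on $[u_r,u_l]$. The function $W$ is convex and increasing on
$[u_r,a]$, and constant afterwards. So it is enough that
\[
2(u_r+a)(M-u_r)\ge W(a)-W(u_r),
\]
which is true when $u_r$ is close to $a$.
\end{proof}

\section{Uniqueness without the entropy condition}\label{S7}

The next proof uses two known devices: the description of Preisach memory by a
family of Play variables \cite{Kre96}, and the derivation of a lower energy
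estimate from Riemann sums, familiar for rate-independent systems \cite{MR}. We
apply them to the average of two solutions.

\begin{teo}\label{teo:weak}
In the model case, let $U_0$ be integrable, with $|u_0|\le a$ and with $z_0$
taking values in $\Sm$. Then, for every $T>0$, the entropy solution is the only
weak solution with $|u|\le a$.
\end{teo}
\begin{proof}
The entropy solution is such a solution, by Theorem \ref{teo:wp} and Proposition
\ref{prop:energy}. Let $(u,z)$ be any weak solution with $|u|\le a$. Let $J$
consist of $0$ and of the times at which \eqref{eq:energy} holds and the
representatives in Definition \ref{def:weak} satisfy $(u,z)\in\X$ and
$w=\int_\T z\,d\p$ for a.e.\ $x$. The set $J$ has full measure in $[0,T)$.

\textbf{Step 1: new variables.} Write $\p=(c-r,c+r)$. Then $d\p=2\,dc\,dr$, and
$\T$ is given by $0<r\le a$, $|c|\le a-r$. Define
\[
p(x,t;r)=\frac12\int_{|c|<a-r}z(x,t;\p)\,dc,\qquad
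\text{so that}\quad w=4\int_0^ap\,dr.
\]
By \eqref{eq:comp}, $\sgn(u-r-c)\le z\le\sgn(u+r-c)$. Integrate this in $c$ and
use $|u|\le a$. Together with the equation, this gives for $s<t$ in $J$
\begin{equation}\label{eq:linear}
|u-p|\le r\ \text{ at times $s$ and $t$},\qquad
\Big[u+4\int_0^ap\,dr\Big]_s^t=-\partial_x\int_s^tu\,dt'.
\end{equation}

\textbf{Step 2: the energy.} For a partition $\pi=\{0=t_0<\dots<t_N=t\}$
contained in $J$, put
\[
\begin{split}
\E[u,p]&=\frac12\int_\R u^2\,dx+2\int_\R\int_0^ap^2\,dr\,dx,\\
\mathcal V_\pi[p]&=4\sum_j\int_\R\int_0^ar\,|p(t_j)-p(t_{j-1})|\,dr\,dx,\\
\Theta&=\int_\R\int_\T|c-p|\,|z-\sgn(p-c)|\,d\p\,dx.
\end{split}
\]
The initial energy $\E_0$ is finite. Indeed $u_0$ and $p(0)$ are bounded,
$u_0\in L^1$, and $4\int_0^a|p(0)|\,dr\le\int_\T|z_0-z_v|\,d\p$. The functions
$z$ and $\sgn(p-c)$ have the same integral over $|c|<a-r$, whence
\[
\int cz\,dc=p^2-(a-r)^2+\int|c-p|\,|z-\sgn(p-c)|\,dc.
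\]
The last term vanishes at time $0$, because $z_0$ is nonincreasing in $c$. Since
$\Psi_\p=r\Var_{[0,t]}(z)+c\,(z(t)-z_0)$, inequality \eqref{eq:energy} implies
\begin{equation}\label{eq:upper}
\E[u,p](t)+\mathcal V_\pi[p]+\Theta(t)\le\E_0.
\end{equation}
In particular $u(t)$ is bounded in $L^2(\R)$ for $t\in J$. Being continuous in
$L^1_{loc}$, it is bounded and weakly continuous in $L^2(\R)$ on $[0,T)$.

\textbf{Step 3: the average of two solutions.} Let $(u_i,z_i)$, $i=1,2$, be two
such solutions, and fix $t\in J$, $t>0$. From now on, let $(u,p)$ be the
convolution in $x$ of $\frac12(u_1+u_2,\,p_1+p_2)$ with a standard mollifier of
radius $\eps$. The conditions \eqref{eq:linear} are convex and invariant under
translations in $x$, so $(u,p)$ satisfies them. From \eqref{eq:upper}, the
parallelogram identity and Jensen's inequality,
\begin{equation}\label{eq:gamma}
\E[u,p](t)+\mathcal V_\pi[p]\le\E_0-\gamma,
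\end{equation}
where
$\gamma=\frac14\E[u_1-u_2,p_1-p_2](t)+\frac12(\Theta_1(t)+\Theta_2(t))\ge0$.

Denote by $\Delta_j$ the increment over $[t_{j-1},t_j]$, by $\bar u_j,\bar p_j$
the means of the two endpoint values, and by $\langle\cdot,\cdot\rangle$ the
scalar product of $L^2(\R)$. By \eqref{eq:linear},
\[
\begin{split}
\Delta_j\E[u,p]
&=\Big\langle\bar u_j,\Delta_j\Big(u+4\int_0^ap\,dr\Big)\Big\rangle
-4\int_0^a\langle\bar u_j-\bar p_j,\Delta_jp\rangle\,dr\\
&\ge-\int_{t_{j-1}}^{t_j}\langle\bar u_j,u_x(s)\rangle\,ds
-4\int_\R\int_0^ar\,|\Delta_jp|\,dr\,dx.
\end{split}
\]
Summing over $j$ and using \eqref{eq:gamma},
\[
\gamma\le\E_0-\E[u,p](0)
+\sum_j\int_{t_{j-1}}^{t_j}\langle\bar u_j,u_x(s)\rangle\,ds.
\]
For fixed $\eps$, $u(s)$ is bounded in $H^1(\R)$. Let the mesh of $\pi$ tend to
zero. By weak continuity, at each $s\in(0,t)$ the integrand tends to
$\langle u(s),u_x(s)\rangle=0$, so the sum tends to zero by dominated
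convergence. Finally $\E[u,p](0)\to\E_0$ as $\eps\to0$. Hence $\gamma=0$. This
means that $u_1=u_2$, $p_1=p_2$ and $z_i=\sgn(p_i-c)$ at time $t$, so the two
solutions coincide.
\end{proof}

\begin{rmk}
When $|u_0|\le a$, the wave-front tracking approximations of \cite{BM2} take
values in $[-a,a]$. By Theorem \ref{teo:weak}, the weak solution obtained there
is the solution of Theorem \ref{teo:lip}. It therefore satisfies
\eqref{eq:sharp} and the classical Preisach relation.
\end{rmk}

\appendix
\section{Two facts on BV functions}\label{A1}

\begin{lem}\label{lem:A1}
Every bounded measurable $U_0:\R^d\to\X$ is the $L^1_{loc}$ limit of maps of
finite variation with values in the range of $U_0$.
\end{lem}
\begin{proof}
Choose a dense sequence in the range, and replace $U_0(x)$ by a nearest point
among its first $n$ terms. These simple functions converge to $U_0$ pointwise
and boundedly. Inside a large cube, approximate the level sets of each of them
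in measure by a partition into finite unions of dyadic cubes. Outside the cube,
use one fixed value from the range. The resulting maps have finite variation.
\end{proof}

\begin{lem}[{\cite[Proposition 3.73 and Theorem 3.83]{AFP}}]\label{lem:A2}
If $F\in BV_{loc}(\R^d;\R^d)$, then the density of the absolutely continuous
part of its distributional derivative vanishes almost everywhere on $\{F=0\}$.
\end{lem}

\end{document}
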